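# Pooling Sequential Evidence Without Independence: The Price of Arbitrary Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential testing of a fixed family of hypotheses whose data streams may depend on one another in an arbitrary, unknown way. When independence can be assumed, pooling $l$ active streams raises the growth rate of the evidence from $D$ to $lD$. The arithmetic mean, the usual merge under dependence, stays at rate $D$. We determine how much of the gain survives when validity is required under every dependence. Each stream has a profile $a_k(s)$ whose area is its Kullback–Leibler information. Against independent alternatives, the optimal rate $I$ satisfies
$$
(1-1/e)\,J\le I\le J,\qquad J=\int_0^\infty\min\Big\{1,\sum_k a_k(s)\Big\}\,ds,
$$
for all marginal laws and any number of streams. The constant is sharp. An explicit bet gives the lower bound, and a single common shock gives the upper bound. For Gaussian streams with shift $\mu\le1$, the rate is asymptotically $lD$ if $l\mu\to0$ and $\mu\sqrt{2\log(l\mu)}$ if $l\mu\to\infty$. A sequential version needs no knowledge of the active streams, and its closure controls the family-wise error rate. As the number of streams grows, it attains a sharp detection boundary that moves from the Bonferroni boundary to the Ingster–Donoho–Jin boundary as the signals weaken.

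## 1 Introduction

Streams that are monitored together can rarely be certified as independent. Endpoints are measured on the same patients, metrics on the same users, and cohorts share sites and calendar time. An analyst who wants to pool evidence must then choose between an efficient merge that may be invalid and a valid merge that may be slow.

Dubey and Huo (2026) describe both choices. Let $D$ be the information in one observation from an active stream, that is, a stream whose null hypothesis is false. Under independence, their mixtures of products of likelihood ratios grow at the optimal rate $lD$ when $l$ streams are active. Under arbitrary dependence they fall back on the arithmetic mean and $e$-Bonferroni, which grow at rate $D$. Their optimality and rate theorems stop at the independent model. We ask what the best rate is when nothing about the dependence can be assumed, and which procedure attains it.

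The answer comes from writing the information of stream $k$ as the area under a decreasing curve $a_k$ with values in $[0,1]$. Under independence the curves add. Under arbitrary dependence they still add, but their sum is cut off at height one. The main results are as follows.

1. **The optimal rate.** The area under the truncated sum determines the optimal rate within the sharp factor $1-1/e$ (Theorem 4.2). This holds for heterogeneous streams and for composite marginal nulls (Corollary 4.3).

2. **Gaussian streams.** The full rate $lD$ survives while $l$ is small compared with $1/\mu$. Beyond that point the rate grows like $\sqrt{\log l}$, and we find its exact constant (Corollary 4.4).

3. **Unknown configurations.** An explicit test martingale has at least $1-1/e$ of the largest possible prior-expected log evidence at every bounded stopping time (Theorem 4.5). The closed test built from it has optimal first-order rejection times (Proposition 4.6, Corollary 4.7).

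4. **Many streams.** We find the minimax detection time under arbitrary dependence, and the region of sparsities and effect sizes in which dependence costs nothing to first order (Theorem 4.8).

Sections 2–4 give the model, procedure and guarantees. Section 5 compares methods and Section 6 discusses limitations. The appendices contain the proofs.

## 2 Problem formulation

### 2.1 Data, hypotheses, and marginal evidence

Stream $k\in[K]$ delivers a real observation $X_{k,t}$ in round $t$, and $\mathcal F_t$ is generated by all streams through that round. The null and alternative densities are $f_0$ and $f_A$. Both $D=\mathrm{KL}(f_A\|f_0)$ and $\mathrm{KL}(f_0\|f_A)$ are finite and positive. Put
$$
r_{k,t}=\frac{f_A(X_{k,t})}{f_0(X_{k,t})},\qquad L_{k,t}=\prod_{u\le t}r_{k,u}.
$$

The hypothesis $H_k$ states that, for every $t$, the conditional law of $X_{k,t}$ given $\mathcal F_{t-1}$ is $f_0$. Write $H_S=\bigcap_{k\in S}H_k$. Nothing is assumed about the joint law within a round. The rounds may be i.i.d. with any copula, or the copula may change with the history. This is the common-filtration setting in which the arithmetic mean of the $L_{k,t}$ is valid (Tavyrikov, Goeman and de Heide, 2026). Below, independence describes alternatives and is never a condition for validity.

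### 2.2 Error criterion and objective

A procedure controls the family-wise error rate (FWER) if, under every law, it ever rejects a true $H_k$ with probability at most $\alpha$. A level-$\alpha$ test of $H_S$ is a stopping time $\sigma$ with $P(\sigma<\infty)\le\alpha$ for all $P\in H_S$. A test with a fixed horizon sets $\sigma=\infty$ if it has not rejected by then, so our lower bounds cover horizon-calibrated tests.

The basic problem concerns one round. Given null marginals $p_1,\dots,p_m$, let $\Pi$ be the set of their couplings. A *bet* is a function $W\ge0$ with $\mathbb E_PW\le1$ for all $P\in\Pi$. For an alternative $Q$, define
$$
I(Q)=\inf_{P\in\Pi}\mathrm{KL}(Q\|P).
$$
Every bet satisfies $\mathbb E_Q\log W\le I(Q)$ by Gibbs' inequality, and Proposition 4.6 confirms that $I(Q)$ is the optimal rate. Write $I_l=I(f_A^{\otimes l})$ when all null marginals are $f_0$.

### 2.3 Existing approaches and the open question

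Weighted averages are the only admissible merges of arbitrarily dependent e-values (Vovk and Wang, 2021; Wang, 2025). Similarly, an e-value built from arbitrarily dependent p-values is dominated by an average of calibrators (Vovk, Wang and Wang, 2022). These results give the form of a good bet, but they neither select it nor evaluate it.

An average can be taken in each round and the proceeds reinvested, as in the portfolios of Kelly (1956) and Cover (1991). Clerico (2026) shows that such products form a complete class under finitely many conditional constraints. The closest work is Arnold, Masini and Ziegel (2026). They show that joint bets on several mean constraints can outgrow the average of separate e-processes, and that the rates can add. They optimize a quadratic surrogate for bounded outcomes and also treat jointly Gaussian nulls. It is thus known that pooling can help without independence. Our question is by how much.

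The principle that the smallest divergence to a compact convex null is the optimal rate is also known (Larsson, Ramdas and Ruf, 2025; Ram and Ramdas, 2026a,b; Degenne and Serré, 2026). Here it leaves an optimization over all couplings of $m$ laws, which we evaluate.

Three further ideas are borrowed. The identity (2) below is a variant of the integral representations of Sason and Verdú (2016) and Regula, Lami and Datta (2025). The least favorable marginals are censored as in Huber (1965). The quantity $J$ has the form of the Lai–Robbins (1976) bound for a maximum of dependent variables, and $1-1/e$ is the correlation-gap constant of Agrawal, Ding, Saberi and Ye (2012). The new step is Lemma B.1, which links that maximum to the logarithmic growth of a valid bet.

## 3 The proposed procedure: profile closure

### 3.1 The profile and the one-round bet

Let $\mathrm{KL}(q\|p)<\infty$ and $r=dq/dp$. For $s\ge0$, the *profile* of $q$ relative to $p$ is
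$$
a(s)=\min\{a\in[0,1]:\ q\ge(1-a)\tilde q\ \text{ for some probability }\tilde q\le e^sp\}.\tag{1}
$$
It is the fraction of the alternative that must be discarded before the remainder, renormalized, is at most $e^s$ times the null. It is nonincreasing and can be computed from $F(v)=\mathbb E_p\min(r,v)$. Lemma A.1 shows this and gives
$$
\int_0^\infty a(s)\,ds=\mathrm{KL}(q\|p).\tag{2}
$$

Now take $m$ such pairs $(q_k,p_k)$, with corresponding $r_k$, $a_k$ and $F_k$. Put $A=\sum_ka_k$ and
$$
J=\int_0^\infty\min\{1,A(s)\}\,ds,\qquad \tilde J=\int_0^\infty e^{-s/2}\min\{1,A(s)\}\,ds .
$$
Let $\lambda=\inf\{s\ge0:A(s)<1\}$, and set $a_k(0-)=1$. The vectors $(a_k(\lambda+))_k$ and $(a_k(\lambda-))_k$ have sums at most one and at least one, respectively. Let $w$ be the point on the segment between them whose sum is one. Then
$$
\sum_k\min\{w_k,a_k(s)\}=\min\{1,A(s)\}\qquad(s\ne\lambda).\tag{3}
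$$
The *profile bet* is
$$
W=\sum_{k:\,w_k>0}\ \int_0^{r_k}F_k(v)^{1/w_k-1}\,dv.\tag{4}
$$
Since $F_k'(v)=p_k(r_k>v)$, the $k$th term has null mean $\int_0^\infty F_k'F_k^{1/w_k-1}\,dv=w_k$. Hence $W$ has mean one under every coupling. For one stream it is the likelihood ratio. When $w_k$ is small, the $k$th term is a smooth version of a soft-thresholded likelihood ratio.

### 3.2 The intersection statistic

Fix $S$ with $|S|=m$, and let $0<\epsilon\le1$. Under the design law $\bar Q_\epsilon$, the streams are independent and each stream in $S$ is active with probability $\epsilon$. The posterior probability that stream $k$ is active is
$$
\pi_{k,t}=\frac{\epsilon L_{k,t}}{1-\epsilon+\epsilon L_{k,t}}.
$$
Given the past, round $t$ has a product law with marginals $q_{k,t}=(1-\pi_{k,t-1})f_0+\pi_{k,t-1}f_A$. Let $W_t$, $J_t$ and $\tilde J_t$ be the quantities of §3.1 for the pairs $(q_{k,t},f_0)$, $k\in S$. Define
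$$
M^\epsilon_{S,t}=\prod_{u\le t}W_u,\qquad \Lambda_t=\sum_{u\le t}J_u,\qquad \tilde\Lambda_t=\sum_{u\le t}\tilde J_u .
$$

One more component serves only to obtain exact first-order constants for fixed $K$. Let $(h_j)$ be uniformly dense in the positive continuous functions on $[-\infty,\infty]^m$. Put $B_j=h_j/\sup_{P\in\Pi}\mathbb E_Ph_j$, where $\Pi$ has marginals $f_0$, and let $U_{S,t}=\sum_{j\ge1}2^{-j}\prod_{u\le t}B_j(X_{S,u})$. The intersection statistic is $E_{\{k\},t}=L_{k,t}$ for a singleton and, for $m\ge2$,
$$
E_{S,t}=\frac13\Big\{\frac1m\sum_{k\in S}L_{k,t}+\frac1m\sum_{j=1}^mM^{j/m}_{S,t}+U_{S,t}\Big\}.\tag{5}
$$

### 3.3 Closed testing

Let $\tau_S=\inf\{t:E_{S,t}\ge1/\alpha\}$. *Profile closure* rejects $H_k$ at time $\tau_k=\max_{S\ni k}\tau_S$. This is the closed test of Marcus, Peritz and Gabriel (1976), with intersection rejections kept permanently as in Dubey and Huo (2026).

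## 4 Theoretical guarantees

### 4.1 Family-wise error control

**Proposition 4.1.** *Each $\tau_S$ is a level-$\alpha$ test of $H_S$, and profile closure controls the FWER at level $\alpha$.*

Every component of (5) is a product of predictably chosen bets or an average of such products. Thus $E_{S,t}$ is a test supermartingale under $H_S$, and Ville's inequality applies. A false rejection requires rejecting the intersection of all true nulls, which proves the second claim.

### 4.2 The optimal rate under arbitrary dependence

**Theorem 4.2 (The price of arbitrary dependence).** *Let $Q=q_1\otimes\dots\otimes q_m$ with every $\mathrm{KL}(q_k\|p_k)$ finite, and let $W$ be the profile bet.*

*(a) The optimal rate satisfies*
$$
(1-1/e)\,J\ \le\ \mathbb E_Q\log W\ \le\ I(Q)\ \le\ J .
$$

*(b) $\mathbb E_QW^{-1/2}\le\exp(-\tilde J/6)$.*

*(c) If all $m$ pairs are equal, with profile $a$, then $\mathbb E_Q\log W\ge\int_0^\infty[1-\{1-a(s)\}^m]\,ds$.*

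*(d) The inequality $I(Q)\ge(1-1/e)J$ fails for every larger constant.*

The proof is in Appendix B. The upper bound comes from a simple null law. With probability $e^{-\lambda}$, the streams are independent and imitate the alternative as well as a density ratio of $e^\lambda$ permits. Otherwise, a common shock restores all marginals to their null laws. By (a), no more elaborate dependence can lower the divergence by more than the factor $1-1/e$.

The theorem has a second reading. Let $\xi_k$ be independent with $\mathbb P(\xi_k>s)=a_k(s)$. The rate under assumed independence is $\mathbb E\sum_k\xi_k$, and the rate of the arithmetic mean is $\max_k\mathbb E\xi_k$. The rate under arbitrary dependence lies between $(1-1/e)\,\mathbb E\max_k\xi_k$ and $\frac e{e-1}\,\mathbb E\max_k\xi_k$.

**Corollary 4.3 (Composite marginal nulls).** *Let $Q=\bigotimes_kq_k$, let $\mathcal P_1,\dots,\mathcal P_m$ be arbitrary classes of laws, and put*
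$$
I^*=\inf\{\mathrm{KL}(Q\|P):\text{the $k$th marginal of $P$ lies in }\mathcal P_k\text{ for all }k\},
$$
$$
J^*=\inf_{x\ge0}\Big[x+\sum_k\inf\{\mathrm{KL}(q_k\|p'):p'\le e^xp\text{ for some }p\in\mathcal P_k\}\Big].
$$
*Then $(1-1/e)J^*\le I^*\le J^*$.*

For convex, weakly compact classes, $I^*$ is the optimal growth rate (Ram and Ramdas, 2026a). For example, let $\mathcal P_k$ contain the laws on $[0,\infty)$ with mean at most one, so that the observations are arbitrary e-values. Then $p'$ ranges over the laws with mean at most $e^x$. The joint problem reduces to $m$ standard one-stream problems and a search over $x$.

**Corollary 4.4 (Gaussian streams).** *Let $f_0=\mathcal N(0,1)$ and $f_A=\mathcal N(\mu,1)$ with $\mu>0$, so that $D=\mu^2/2$.*

*(a) For all $l$ and $\mu$, $\ lD(1-0.4\,l\mu)\le I_l\le lD$.*

*(b) If $\mu\le1$ and $l\mu\to\infty$, then $I_l\sim\mu\sqrt{2\log(l\mu)}$.*

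*Both statements also hold with the growth rate of the profile bet in place of $I_l$.*

### 4.3 Unknown configurations

The next result is the dependence-robust counterpart of the Bayes optimality theorem of Dubey and Huo (2026). Its constants do not depend on the dimension, the prior, the marginal laws or the horizon.

**Theorem 4.5 (Prior-matched evidence).** *Let all probabilities and expectations be under $\bar Q_\epsilon$.*

*(a) For every e-process $E'$ for $H_S$ and every bounded stopping time $\sigma$,*
$$
\mathbb E\log E'_\sigma\ \le\ \mathbb E\Lambda_\sigma\ \le\ \frac{e}{e-1}\,\mathbb E\log M^\epsilon_{S,\sigma}.
$$

*(b) Every level-$\alpha$ test $\sigma$ of $H_S$ has $\mathbb P(\sigma\le N)\le\alpha+\sqrt{\mathbb E\Lambda_N/2}$.*

*(c) For all $x,y>0$, $\ \mathbb P(M^\epsilon_{S,N}<x,\ \tilde\Lambda_N\ge y)\le\sqrt x\,e^{-y/6}$.*

The proof is in Appendix C. No test has useful power while $\mathbb E\Lambda_N$ is small, and the explicit martingale rejects once $\tilde\Lambda_N$ is large.

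### 4.4 From evidence to rejection time

Fix $K$. Suppose the rounds are i.i.d. with a law $Q$ whose marginals are $f_A$ on the active set $c$ and $f_0$ elsewhere. The streams may be dependent under $Q$. Write $Q_S$ for the marginal law on $S$. The next proposition is an instance of the general principle cited in §2.3, and Appendix C gives a short proof.

**Proposition 4.6 (Intersection claims).** *Let $S\cap c\ne\varnothing$ and $t_\alpha=\log(1/\alpha)/I(Q_S)$. Then $D\le I(Q_S)<\infty$, and the following hold as $\alpha\downarrow0$.*

*(a) Any level-$\alpha$ tests of $H_S$ satisfy $\mathbb P\{\sigma_\alpha\le(1-\delta)t_\alpha\}\to0$ for each $\delta\in(0,1)$. This remains true if validity is required only for i.i.d. rounds.*

*(b) Almost surely, $\limsup\tau_S/t_\alpha\le1$.*

*If $Q$ is a product law, then $I(Q_S)=I_l$ with $l=|S\cap c|$.*

For an individual hypothesis the rate is $D$, and pooling can only reduce the multiplicity penalty. The pathwise comparison that Dubey and Huo (2026) prove under independence carries over. Put $T_k(x)=\inf\{t:L_{k,t}\ge x\}$.

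**Corollary 4.7 (Elementary claims).** *Suppose that no two active streams have almost surely equal likelihood ratios, and let $k\in c$. Almost surely, for all sufficiently small $\alpha$,*
$$
T_k(1/\alpha)\le\tau_k\le T_k\{3(K-|c|+1)/\alpha\}.
$$
*If every hypothesis is false, then $\tau_k=T_k(1/\alpha)$ for all sufficiently small $\alpha$.*

### 4.5 Many streams: the detection boundary

Now fix $\alpha$, take $S=[K]$, and let $m=K\to\infty$. The streams are Gaussian with $\mu=m^{-\gamma}$, $\gamma\ge0$. Fix $0<\beta<1$ and put $l=\lfloor m^{1-\beta}\rfloor$. Let $\mathcal C_m$ contain the active sets of size between $l/2$ and $2l$, and let $Q_c$ be the law with independent streams and active set $c$.

Call a sequence of horizons $N$ *too short* if every sequence of level-$\alpha$ tests of $H_S$ has
$$
\limsup_m\ \min_{c\in\mathcal C_m}Q_c(\sigma\le N)\le\alpha .
$$
Call it *sufficient* if $\min_{c\in\mathcal C_m}Q_c(\tau_S\le N)\to1$.

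**Theorem 4.8 (Detection boundary under arbitrary dependence).**

*(a) Suppose $\beta<\min(\gamma,1/2)$, and put $\nu^*=\max(\beta+\gamma,\ 2\beta+2\gamma-1)$. The horizon $\lceil m^\nu\rceil$ is too short if $\nu<\nu^*$ and sufficient if $\nu>\nu^*$.*

*(b) Suppose $\beta>\min(\gamma,1/2)$, and put*
$$
g=\min\{\gamma,(3/2-2\beta)_+\},\qquad \rho=\Big(\sqrt{1-2g}-\sqrt{1-\beta-g}\Big)^2 .
$$
*The horizon $\lceil\theta\log m/D\rceil$ is too short if $\theta<\rho$. It is sufficient if $\theta>\rho$ and $\gamma>0$.*

The proof is in Appendix D. It uses only the explicit components $M^{j/m}$ of (5), and the test does not know $\beta$.

At $\gamma=0$, we have $\rho=(1-\sqrt{1-\beta})^2$. A Bonferroni test of the $z$-scores at the horizon attains this value (Donoho and Jin, 2004). So at a fixed effect size, the advantage of higher criticism cannot be made robust to dependence.

Weaker signals require more rounds, and these rounds restore the advantage. Under assumed independence, the critical horizon is $m^{(2\beta+2\gamma-1)_+}$ for $\beta<1/2$. The critical constant is $\beta-1/2$ for $1/2<\beta\le3/4$, and $(1-\sqrt{1-\beta})^2$ for $\beta>3/4$ (Ingster, 1997; Donoho and Jin, 2004; see Pérez-Ortiz and Castro, 2025, for anytime-valid tests). Within the cases of Theorem 4.8, the critical exponent or constant is therefore the same as under independence exactly when
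$$
\gamma\ \ge\ \begin{cases}1-\beta,&\beta\le1/2,\\ 3/2-2\beta,&1/2\le\beta\le3/4,\\ 0,&\beta\ge3/4.\end{cases}
$$

## 5 Comparison with existing methods

The basket design of Dubey and Huo (2026) has response probabilities $p_0=0.05$ and $p_A=0.25$. For $l$ Bernoulli streams with $Y$ responses in a round, (4) becomes
$$
W=b^l+(1-b^l)\frac{Y}{lp_0},\qquad b=\frac{1-p_A}{1-p_0}.
$$
Table 1 evaluates the resulting finite sums. Much of the pooling gain does not need the independence assumption.

*Table 1. Growth rate divided by $D$, for $l$ independent active cohorts.*

| Method | Valid under any dependence | $l=2$ | $l=3$ | $l=10$ |
|---|---|---|---|---|
| Arithmetic mean | yes | 1 | 1 | 1 |
| **Profile bet** | **yes** | **1.87** | **2.61** | **5.57** |
| Upper bound $J$ for all such methods | | 2 | 3 | 6.34 |
| Mixture of products | no | 2 | 3 | 10 |

With many streams the gap to the arithmetic mean is larger. Under $Q_c$ the mean is a submartingale with expectation at most $1+2m^{-\beta}e^{2Dt}$. By Doob's inequality, its power is at most $\alpha+o(1)$ at horizon $\theta\log m/D$ whenever $\theta<\beta/2$. In case (a) of Theorem 4.8 it is therefore slower than optimal by a power of $m$.

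## 6 Discussion

Dependence limits pooling through one constraint: the summed profile counts only up to height one. A few streams with weak observations seldom reach that height, and they can be pooled almost as if they were independent. Many streams with strong observations exceed it, and a common shock then explains much of their agreement.

The results have three limitations. First, the formula $J$ concerns independent alternatives. Dependent alternatives are covered only by the abstract rate $I(Q)$, through a countable mixture that is not meant for computation. Second, literal closure still visits exponentially many intersections. Third, the lower bounds in Theorems 4.5 and 4.8 use copulas that change with the history. We do not determine the detection boundary when one unknown copula is fixed across rounds, and it may be smaller.

## Appendix A: The profile

Fix $q\ll p$ with finite divergence. The function $F(v)=\mathbb E_p\min(r,v)$ is concave and rises from $0$ to $1$. Put
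$$
s(v)=\log\{v/F(v)\},\qquad s_0=s(0+)=-\log p(r>0).
$$
Since $F(v)/v=\mathbb E_p\min(r/v,1)$, the function $s$ is continuous, nondecreasing and unbounded. It is strictly increasing where it exceeds $s_0$. For almost every $v$,
$$
q(r\le v)=F(v)-vF'(v)=vF(v)s'(v).\tag{A.1}
$$

**Lemma A.1.**

*(a) $a(s)=1$ for $s<s_0$, and $a(s(v))=1-F(v)$ whenever $s(v)>s_0$.*

*(b) For each $x\ge0$, $\ \int_x^\infty a(s)\,ds=\min\{\mathrm{KL}(q\|p'):p'\le e^xp\}$, the minimum being over probabilities $p'$. In particular, (2) holds.*

*(c) For every event $B$, $\ a(s)\ge q(B)-e^sp(B)$. Also $\int_x^\infty a(s)\,ds\le\mathbb E_q(\log r-x)_+$.*

*Proof.* (a) Let $0<b\le1$. A probability $\tilde q\le\min(q/b,e^sp)$ exists if and only if $\mathbb E_p\min(r/b,e^s)\ge1$, that is, $s(be^s)\le s$. No $b$ qualifies when $s<s_0$. When $s=s(v)>s_0$, the largest one is $b=ve^{-s}=F(v)$.

(b) Let $p'_v$ have density $e^{s(v)}\min(1,r/v)$ with respect to $p$. It is a probability bounded by $e^{s(v)}p$, and
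$$
\kappa(v):=\mathrm{KL}(q\|p_v')=\mathbb E_q\log\max(r,v)-s(v).
$$
By (A.1), $\kappa'=q(r\le v)/v-s'=-(1-F)s'$. Also $\kappa(v)=\mathbb E_q(\log r-\log v)_++\log F(v)\to0$ as $v\to\infty$. Hence $\kappa(v)=\int_{s(v)}^\infty a$. Letting $v\downarrow0$ gives $\int_{s_0}^\infty a=\mathrm{KL}(q\|p)-s_0$, and (2) follows.

This gives a law $p'$ with divergence $\int_x^\infty a$ for each $x>s_0$. For $x\le s_0$, take $p'=e^xp$ on $\{r>0\}$ and put the remaining mass on $\{r=0\}$ in proportion to $p$. Its divergence is $\mathrm{KL}(q\|p)-x=\int_x^\infty a$.

Conversely, let $p'\le e^xp$ have finite divergence, and let $a'$ be the profile of $q$ relative to $p'$. Definition (1) gives $a(x+s)\le a'(s)$. Integrating and applying (2) to $a'$ gives $\int_x^\infty a\le\mathrm{KL}(q\|p')$.

(c) By (1), $q(B)\le\tilde q(B)+a(s)\le e^sp(B)+a(s)$. Each minimizer constructed in (b) satisfies $dq/dp'\le\max(e^{-x}r,1)$, which gives the second claim. ∎

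We also need a bound that holds for any law $Q$ with marginals $q_k\ll p_k$:
$$
I(Q)\le\mathbb E_Q\log R,\qquad R=\max(1,r_1,\dots,r_m).\tag{A.2}
$$
The measure $Q/R$ has $k$th marginal at most $p_k$. Adding a suitably normalized product of the residual marginals gives a coupling $P\ge Q/R$, which proves (A.2).

## Appendix B: Proof of Theorem 4.2 and its corollaries

### B.1 A Laplace transform inequality

**Lemma B.1.** *Let $n\ge1$ be real, $\psi(x)=\int_0^xF(v)^{n-1}dv$ and $G(s)=\{1-a(s)\}^n$. For every $z>0$,*
$$
\big\{\mathbb E_qe^{-z\psi(r)}\big\}^n\le\int_0^\infty ze^sG(s)^2\exp\{-ze^sG(s)\}\,ds .
$$

*Proof.* For $v>0$, define
$$
u(v)=vF(v)^{n-1},\qquad y(v)=\mathbb E_q\exp[-z\{\psi(r)-\psi(v)\}_+],\qquad \mathcal L(v)=e^{-zu(v)}y(v)^n .
$$
The function $\mathcal L$ is locally Lipschitz. It tends to the left side of the lemma as $v\downarrow0$ and to zero as $v\to\infty$. Write $b=q(r\le v)$. Almost everywhere, using (A.1) for the first identity,
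$$
u'=nF^{n-1}-(n-1)F^{n-2}b,\qquad y'=zF^{n-1}(y-b).
$$
Therefore
$$
-\mathcal L'=ze^{-zu}\,bF^{n-2}\{nFy^{n-1}-(n-1)y^n\}.
$$
By Young's inequality, the expression in braces is at most $F^n$. Since $b=vFs'$, we obtain
$$
-\mathcal L'\le z\,u\,e^{-zu}F^n\,s' .
$$
Integrate over $v$ and substitute $s=s(v)$. By Lemma A.1(a), $F^n=G(s)$ and $u=e^sG(s)$, which gives the result. ∎

### B.2 Proof of Theorem 4.2

*Lower bounds.* Sums and products in this part run over $k$ with $w_k>0$. Let $\psi_k$ and $G_k$ be as in Lemma B.1 with $n=1/w_k$, so that $W=\sum_k\psi_k(r_k)$. Independence and the weighted arithmetic–geometric mean inequality give
$$
\mathbb E_Qe^{-zW}=\prod_k\mathbb E\,e^{-z\psi_k(r_k)}\le\sum_kw_k\big\{\mathbb E\,e^{-z\psi_k(r_k)}\big\}^{1/w_k}.
$$
Apply Lemma B.1. For $0<\eta<1$, multiply by $z^{\eta-1}/\Gamma(\eta)$ and integrate over $z>0$. By Tonelli's theorem,
$$
\mathbb E_QW^{-\eta}\le\sum_kw_k\,\eta\int_0^\infty e^{-\eta s}G_k(s)^{1-\eta}\,ds
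=1-\eta\sum_kw_k\int_0^\infty e^{-\eta s}\{1-G_k(s)^{1-\eta}\}\,ds.\tag{B.1}
$$
We have $G_k\le e^{-a_k/w_k}$, and $1-e^{-cx}\ge(1-e^{-c})\min(1,x)$ for $c,x\ge0$. With (3), this yields
$$
\sum_kw_k\{1-G_k(s)^{1-\eta}\}\ge(1-e^{-(1-\eta)})\min\{1,A(s)\}\qquad(s\ne\lambda).\tag{B.2}
$$
Taking $\eta=1/2$ and using $1-e^{-1/2}>1/3$ gives $\mathbb E_QW^{-1/2}\le1-\tilde J/6$, which proves (b).

Next use $\log W\ge(1-W^{-\eta})/\eta$ in (B.1) and let $\eta\downarrow0$. Fatou's lemma gives
$$
\mathbb E_Q\log W\ge\sum_kw_k\int_0^\infty\{1-G_k(s)\}\,ds .
$$
For equal pairs $w_k=1/m$, so this is (c). In general, (B.2) at $\eta=0$ bounds the right side below by $(1-1/e)J$. Since $W$ is a bet, $\mathbb E_Q\log W\le I(Q)$.

*Upper bound.* Let $p_k'\le e^\lambda p_k$ be the minimizer in Lemma A.1(b) at $x=\lambda$. If $\lambda>0$, put $p_k''=(p_k-e^{-\lambda}p_k')/(1-e^{-\lambda})$, which is a probability. Define the common-shock law
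$$
P=e^{-\lambda}\bigotimes_kp_k'+(1-e^{-\lambda})\bigotimes_kp_k'',\tag{B.3}
$$
omitting the second term if $\lambda=0$. Its marginals are $p_k$, and
$$
\mathrm{KL}(Q\|P)\le\lambda+\sum_k\mathrm{KL}(q_k\|p_k')=\lambda+\int_\lambda^\infty A(s)\,ds=J .
$$
This completes (a).

*Sharpness.* Let every $q_k$ be Bernoulli$(1/m)$ and every $p_k$ be Bernoulli$(\delta)$, with $\delta<1/m$. Then $q_k\ge(1-1/m)p_k$, so $A\le1$. Hence $J=m\,\mathrm{KL}(q_1\|p_1)\sim\log(1/\delta)$ as $\delta\downarrow0$. By (A.2),
$$
I(Q)\le\{1-(1-1/m)^m\}\log\frac1{m\delta}.
$$
Letting $\delta\downarrow0$ and then $m\to\infty$ proves (d). ∎

The second reading in §4.2 follows from (a) and the bounds $(1-1/e)\min(1,A)\le1-\prod_k(1-a_k)\le\min(1,A)$.

### B.3 Proof of Corollary 4.3

For fixed marginals with finite divergences,
$$
J=\min_{x\ge0}\Big\{x+\int_x^\infty A(s)\,ds\Big\}=\min_{x\ge0}\Big\{x+\sum_k\min_{p'\le e^xp_k}\mathrm{KL}(q_k\|p')\Big\}.\tag{B.4}
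$$
If some $\mathrm{KL}(q_k\|p_k)$ is infinite, then $I(Q)$ is infinite by data processing. So is the right side of (B.4), because $\mathrm{KL}(q_k\|p')\ge\mathrm{KL}(q_k\|p_k)-x$. Take the infimum over $p_k\in\mathcal P_k$ in Theorem 4.2(a). ∎

### B.4 Proof of Corollary 4.4

(a) The upper bound follows from $J\le\int la=lD$. By Theorem 4.2(c), the growth rate of $W$ is at least $lD-\binom l2\int a^2$. It suffices to show that $\int a^2\le0.4\mu^3$.

Under $q$, let $V=Ur$ with $U$ an independent uniform variable. Then $V$ has distribution function $F$, so $\xi=s(V)=\log V-\log F(V)$ has survival function $a$. Also $F(V)$ is uniform and $\mathbb E\log V=D-1$. For two independent copies,
$$
\int_0^\infty a^2\,ds=\mathbb E\min(\xi_1,\xi_2)=\Big(D-1-\tfrac12\mathbb E|\log V_1-\log V_2|\Big)+\tfrac32 .
$$
The difference $\log V_1-\log V_2$ is the sum of $\Delta\sim\mathcal N(0,2\mu^2)$ and an independent standard Laplace variable. Given $\Delta$, its mean absolute value is
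$$
|\Delta|+e^{-|\Delta|}\ge1+\Delta^2/2-|\Delta|^3/6.
$$
Since $\mathbb E\Delta^2=4D$, we get $\int a^2\le\mathbb E|\Delta|^3/12=2\mu^3/(3\sqrt\pi)<0.4\mu^3$.

(b) Under $q$, $\log r=\mu(Z+\mu/2)$ with $Z$ standard normal. Put $z=\sqrt{2\log(l\mu)}$. Use (B.4) and Lemma A.1(c) with $x=\mu(z+1/2)$. Since $\mathbb E(Z-z)_+\le e^{-z^2/2}$,
$$
J\le\mu(z+1/2)+l\mu\,\mathbb E(Z-z)_+\le\mu(z+3/2).
$$
For the lower bound, take $B=\{\log r>s+\mu\}$ in Lemma A.1(c). This gives
$$
a(s)\ge(1-e^{-\mu})q(B)\ge\tfrac\mu2\,\mathbb P(Z>s/\mu+1).
$$
For each fixed $\delta\in(0,1)$, it follows that $l\,a\{(1-\delta)\mu z\}\to\infty$. Theorem 4.2(c) then bounds the growth rate below by $(1-o(1))(1-\delta)\mu z$. ∎

## Appendix C: Proofs of the sequential guarantees

**Proof of Theorem 4.5.** The objects in §3.1 and (B.3) are measurable functions of the posteriors. Define a law $P$ by drawing round $t$ on $S$ from the shock law (B.3) for the marginals $q_{k,t}$. Streams outside $S$ keep their law under $\bar Q_\epsilon$. Then $P\in H_S$. By the chain rule, for every bounded stopping time $\sigma$,
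$$
\mathrm{KL}\big(\bar Q_\epsilon|_{\mathcal F_\sigma}\,\big\|\,P|_{\mathcal F_\sigma}\big)\le\mathbb E\Lambda_\sigma .
$$
Gibbs' inequality gives the first bound in (a), and Pinsker's inequality at time $N$ gives (b).

By Theorem 4.2(a), $\log M^\epsilon_{S,t}-(1-1/e)\Lambda_t$ is a submartingale. Its increments are integrable because $J_t\le mD$ and $\mathbb EW_t^{-1/2}\le1$. Optional stopping gives the second bound in (a). By Theorem 4.2(b), $(M^\epsilon_{S,t})^{-1/2}e^{\tilde\Lambda_t/6}$ is a supermartingale starting at one. Markov's inequality gives (c). ∎

**Proof of Proposition 4.6.** Write $I=I(Q_S)$. Data processing gives $I\ge D$, and (A.2) gives $I<\infty$. For product $Q$, marginalizing to the active streams gives $I\ge I_l$. Adding independent null streams to a coupling gives $I\le I_l$.

(a) Choose a coupling $P_S$ with $\mathrm{KL}(Q_S\|P_S)<(1+\delta)I$. Extend it to all streams using the conditional law under $Q$ given $X_S$, and repeat it independently over rounds. The resulting law lies in $H_S$. Let $Z_n$ be the log likelihood ratio of $n$ rounds against it, and take $n=\lfloor(1-\delta)t_\alpha\rfloor$. A change of measure gives
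$$
\mathbb P(\sigma_\alpha\le n)\le\alpha e^{(1+\delta)In}+\mathbb P\{Z_n>(1+\delta)In\}.
$$
The first term is at most $\alpha^{\delta^2}$. The second tends to zero by the law of large numbers.

(b) For a singleton this is the strong law for $\log L_{k,t}$. Otherwise, let $h$ range over the positive continuous functions on $[-\infty,\infty]^m$. The set $\Pi$ is convex and weakly compact. The variational formula for relative entropy and Sion's minimax theorem give
$$
I=\inf_{P\in\Pi}\sup_h\{\mathbb E_Q\log h-\mathbb E_Ph+1\}=\sup_h\Big\{\mathbb E_Q\log h-\sup_{P\in\Pi}\mathbb E_Ph+1\Big\}\le\sup_j\mathbb E_Q\log B_j .
$$
The last step uses $1-x\le-\log x$ and the density of $(h_j)$. The strong law, applied to each $j$, gives $\liminf t^{-1}\log U_{S,t}\ge I$ almost surely. This proves (b). ∎

**Proof of Corollary 4.7.** The singleton gives $\tau_k\ge T_k(1/\alpha)$. If $S\cap c=\{k\}$, then $|S|\le K-|c|+1$ and $E_{S,t}\ge L_{k,t}/(3|S|)$, so $\tau_S$ obeys the stated upper bound. If $S$ contains another active stream $j$, strict concavity gives
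$$
I(Q_S)\ge\mathbb E_Q\log\{(r_j+r_k)/2\}>D .
$$
Since $T_k(1/\alpha)\sim\log(1/\alpha)/D$ almost surely, Proposition 4.6(b) shows that $\tau_S<T_k(1/\alpha)$ for small $\alpha$. There are finitely many sets $S$, and when $c=[K]$ only the singleton is of the first kind. ∎

## Appendix D: Proof of Theorem 4.8

Let $a_\pi$ be the profile of $q_\pi=(1-\pi)f_0+\pi f_A$ relative to $f_0$. Its likelihood ratio is $1+\pi(r-1)$. In case (a), $\nu^*<2\gamma$. In case (b), $g<\min(\beta,1-\beta)$, so
$$
0<x:=\sqrt{1-\beta-g}<y:=\sqrt{1-2g},\qquad\rho=(y-x)^2 .
$$

### D.1 Horizons that are too short

Take $\epsilon=l/m$. Under $\bar Q_\epsilon$, the active set lies in $\mathcal C_m$ with probability tending to one. By Theorem 4.5(b), it suffices to show that $\mathbb E\Lambda_N\to0$. For any deterministic $\zeta\ge0$, (B.4) gives
$$
\mathbb E\Lambda_N\le N\zeta+m\sum_{t<N}\mathbb E\,b(\pi_{1,t}),\qquad b(\pi)=\int_\zeta^\infty a_\pi(s)\,ds.\tag{D.1}
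$$
We use two bounds, the second for $\zeta>0$ and any integer $j\ge1$:
$$
b(\pi)\le2\pi^2\mu^2,\qquad b(\pi)\le C_j\,\zeta\,(\pi\mu/\zeta)^j.\tag{D.2}
$$
The first follows from $\mathrm{KL}\le\chi^2=\pi^2(e^{\mu^2}-1)$. The second follows from Lemma A.1(c), the inequality $\{\log(1+v)-\zeta\}_+\le|v|^j/\zeta^{j-1}$, and the bound $\mathbb E|r-1|^j\le C_j\mu^j$ under both $f_0$ and $f_A$.

For $\epsilon\le1/2$, we have $\pi_{1,t}\le2\epsilon L_{1,t}$. Since $\pi_{1,t}$ is the posterior probability that the stream is active, for $u\ge0$,
$$
\mathbb E\,\pi_{1,t}^{1+u}=\epsilon\,\mathbb E_{f_A}\pi_{1,t}^u\le\epsilon(2\epsilon)^ue^{u(u+1)Dt}.\tag{D.3}
$$

*Case (a).* We may assume $\nu>0$. Here $DN\to0$, so (D.3) gives $\mathbb E\pi_{1,t}^j=O(\epsilon^j)$. If $\nu<2\beta+2\gamma-1$, take $\zeta=0$. Then (D.1) is $O(Nm\epsilon^2\mu^2)\to0$. If $\nu<\beta+\gamma$, take $\zeta=m^{-\delta}/N$ with $0<\delta<\beta+\gamma-\nu$. Then (D.1) is at most $m^{-\delta}+O\{m(\epsilon\mu Nm^\delta)^j\}$, which tends to zero for large $j$.

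*Case (b).* Here $N\mu^2=O(\log m)$. Take $\zeta=m^{-\delta}/N$ and $\pi_0=m^{-\gamma-2\delta}$. On $\{\pi\le\pi_0\}$, we have $\pi\mu/\zeta\le m^{-\delta+o(1)}$. The second bound in (D.2), with large $j$, makes this contribution vanish.

On $\{\pi>\pi_0\}$, use the first bound in (D.2) and $\pi^2\le\pi^{1+u}\pi_0^{-(u-1)_+}$. By (D.3), the contribution is at most $m^{\chi+o(1)}$, where
$$
\chi=1-(u+1)\beta+(u-1)_+(\gamma+2\delta)+u(u+1)\theta .
$$
Choose $u=x/(y-x)$. If $\beta>3/4$, then $g=0$ and $u<1$. If $\beta\le3/4$, then $u\ge1$, and either $g=\gamma$ or $u=1$. In every case $(u-1)_+\gamma=(u-1)g$. Moreover,
$$
1-(u+1)\beta+(u-1)g=(u+1)x^2-uy^2=-u(u+1)\rho .
$$
Thus $\chi=u(u+1)(\theta-\rho)+2\delta(u-1)_+$, which is negative for small $\delta$.

### D.2 Sufficient horizons

Fix $c\in\mathcal C_m$ and take $\epsilon=|c|/m=m^{-\beta+o(1)}$. All estimates below are uniform in $c$. Under $\bar Q_\epsilon$, the number of active streams has mode $|c|$, so it equals $|c|$ with probability at least $1/(m+1)$. The process $M^\epsilon$ is symmetric in the streams, and $E_{S,N}\ge M^\epsilon_{S,N}/(3m)$. Hence
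$$
Q_c(\tau_S>N)\le(m+1)\,\bar Q_\epsilon(M^\epsilon_{S,N}<3m/\alpha).
$$
By Theorem 4.5(c), it suffices to show that $\tilde\Lambda_N$ exceeds a positive power of $m$, except on an event of $\bar Q_\epsilon$-probability $o(1/m)$.

Lemma A.1(c) with $B=\{X>0\}$ gives $a_\pi(s)\ge\pi\mu/3-s$ for $s\le1$. Suppose at least $n_1$ streams have posterior at least $\pi_1$ at time $t$. Integrating over $s\le\pi_1\mu/6$ gives
$$
\tilde J_{t+1}\ge\tfrac1{40}\min(\pi_1\mu,\ n_1\pi_1^2\mu^2).\tag{D.4}
$$
The posteriors are i.i.d. across streams. Suppose each is at least $\pi_1$ with probability at least $\omega$, in each round of some range before $N$. By Chernoff's bound, we may then take $n_1=m\omega/2$ throughout that range, except with probability $Ne^{-m\omega/8}$. This is $o(1/m)$ in both cases below.

*Case (a).* A longer horizon only helps, so assume $\nu^*<\nu<2\gamma$. Then $L_{1,t}\to1$ in probability, uniformly over $t<N$. We may take $\pi_1=\epsilon/4$ and $\omega=1/2$. By (D.4), $\tilde\Lambda_N$ is at least a constant times
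$$
N\min(\epsilon\mu,\ m\epsilon^2\mu^2)=m^{\nu-\nu^*+o(1)} .
$$

*Case (b).* We may assume $\rho<\theta\le y^2$. Then $(y-\sqrt\theta)^2<x^2$, which is equivalent to
$$
1-\frac{(\beta-g+\theta)^2}{4\theta}>2g.
$$
By continuity, there are $0<h<\min(\gamma,\beta)$, $0<\theta_1<\theta$ and $\delta>0$ such that
$$
1-\frac{(\beta-h+\vartheta)^2}{4\vartheta}\ge2h+\delta\qquad\text{for all }\vartheta\in[\theta_1,\theta].
$$
Take $\pi_1=m^{-h}$. For large $m$, the event $\epsilon L_{1,t}\ge2\pi_1$ implies $\pi_{1,t}\ge\pi_1$. At time $t=\vartheta\log m/D$, a null stream has $\log L_{1,t}\sim\mathcal N(-\vartheta\log m,\,2\vartheta\log m)$. The event therefore has probability at least $m^{-(\beta-h+\vartheta)^2/(4\vartheta)+o(1)}$, and we may take $m\omega=m^{2h+\delta-o(1)}$.

For large $m$, at least $\mu^{-2}$ rounds before $N$ have $\vartheta\in[\theta_1,\theta]$. Summing (D.4) over them gives
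$$
\tilde\Lambda_N\ge m^{\min(\gamma-h,\ \delta)-o(1)},
$$
which completes the proof. ∎
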